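\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Otil}{\tilde O}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\Small}{\textsc{small}}
\newcommand{\Big@}{}
\newcommand{\Lrg}{\textsc{large}}
\newcommand{\flux}{\texttt{SampleFlux}}

\title{Approximate Vertex Connectivity with Sublinearly Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an approximation scheme for the vertex connectivity $\kappa$ of an undirected graph that reads only a small part of the graph. For every constant $\eps>0$, it estimates $\kappa$ within a factor $1+\eps$ using $\Otil(m/\kappa^{\delta})$ degree, neighbor and pair queries, where $m$ is the number of edges and $\delta=\delta(\eps)>0$.
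\begin{itemize}
\item The form of this bound is optimal throughout the range of $\kappa$: no fixed $\delta$ works for all $\eps$. This separates vertex connectivity from edge connectivity $\lambda$, for which $\Otil(m/\lambda)$ queries suffice at every constant accuracy.
\item When $\kappa\ge n^{1-\eta}$ for a small constant $\eta>0$, a variant of the scheme also runs in truly sublinear \emph{time}.
\end{itemize}
\end{abstract}

\section{Introduction}

The \emph{vertex connectivity} $\kappa$ of a simple undirected graph $G=(V,E)$ is the least number of vertices whose removal disconnects $G$. For a complete graph on $n$ vertices it is $n-1$. It is one of the most basic graph parameters, and it can now be computed in time almost linear in the number $m$ of edges \cite{LNP21,CKL22}. We ask whether it can be approximated without reading the graph.

We work in the standard \emph{local query model}. The algorithm knows $V$. It can ask for the degree of a vertex, for the $i$-th neighbor of a vertex, or whether two vertices are adjacent. For the \emph{edge} connectivity $\lambda$, the answer in this model is known: a $(1+\eps)$-approximation takes $\tilde\Theta(m/\lambda)$ queries \cite{ER18,BGMP21}. The upper bound samples edges uniformly, which shrinks all edge cuts by the same factor. Vertex cuts do not behave this way. A perfect matching of size $k$ and a copy of $K_{k,k}$ are both bottlenecks of size $k$, yet sampling shrinks the first and hardly affects the second.

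Our main result is a sublinear approximation scheme for vertex connectivity.

\begin{theorem}[Main Theorem]\label{thm:main}
For every constant $\eps>0$ there are a constant $\delta>0$ and a randomized algorithm with the following guarantee. Given local query access to a connected graph, it outputs with high probability a number $\hat\kappa$ such that
\[
\hat\kappa\le\kappa\le(1+\eps)\hat\kappa ,
\]
and it makes $\Otil(m/\kappa^{\delta})$ queries in expectation.
\end{theorem}

The algorithm needs no prior estimate of $\kappa$ and makes no assumption on degrees or density. It reads an $o(1)$ fraction of the input as soon as $\kappa$ exceeds a suitable power of $\log n$.

\paragraph{The exponent must depend on the accuracy.}
By analogy with edge connectivity, one might hope for $\Otil(m/\kappa)$ queries. Our second theorem rules this out, together with every other fixed power of $\kappa$.

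\begin{theorem}\label{thm:lower}
For every constant $\delta>0$ there is a constant $\eps>0$ such that the following holds for all sufficiently large $k$ and all $n\ge 12k$. Approximating $\kappa$ within a factor $1+\eps$, with probability $2/3$, requires $\Omega(m/\kappa^{\delta})$ local queries on $n$-vertex graphs with $k\le\kappa\le 3k$ and $m=\Theta(nk)$.
\end{theorem}

Thus the saving over reading the graph is $\kappa^{\delta(\eps)}$, where $\delta(\eps)$ is always positive and tends to $0$ with $\eps$. We do not determine the rate at which it tends to $0$.

\paragraph{Running time.}
Theorem~\ref{thm:main} bounds queries and not time: its algorithm enumerates $\exp(\Otil(\kappa^{2\delta}))$ candidate cuts. For highly connected graphs we can avoid the enumeration.

\begin{theorem}\label{thm:time}
For every constant $\eps>0$ there are a constant $\eta>0$ and a randomized algorithm that, on graphs with $\kappa\ge n^{1-\eta}$, approximates $\kappa$ within a factor $1+\eps$ with high probability in expected time $O(m^{1-\eta})$.
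\end{theorem}

Whether sublinear time is possible in the whole range of Theorem~\ref{thm:main} remains open.

\subsection{Related Work}

\paragraph{Exact and approximate algorithms.}
Henzinger, Rao and Gabow \cite{HRG00} compute $\kappa$ in $\Otil(mn)$ time. Algorithms that search locally from random seeds \cite{NSY19,FNS20} give a $(1+\eps)$-approximation in $\Otil(m+n\kappa^2/\eps)$ time. Isolating cuts reduce both the approximate problem \cite{CQ21} and the exact problem \cite{LNP21} to few maximum flow computations. All of these algorithms read the whole graph. The property testers of \cite{FNS20} do not, but they only reject graphs that are many edges away from being $k$-connected, so they need not notice a single small cut.

\paragraph{Sublinear matching.}
Bhattacharya, Kiss and Saranurak \cite{BKS23} estimate the size of a maximum matching within $\eps n$ in $n^{2-\Omega_\eps(1)}$ time. Beretta and Rubinstein \cite{BR24} extend this to minimum-cost bipartite matching with outliers. Azarmehr, Behnezhad, Roghani and Rubinstein \cite{ABRR25} show that the exponent must approach $2$ as $\eps\to0$.

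These are the closest results to ours. The connectivity between two given vertices reduces to bipartite matching, so \cite{BKS23} can be used to estimate $\kappa$ within an additive $\eps n$. This is an approximation scheme only when $\kappa=\Omega(n)$. We know of no earlier sublinear approximation scheme for $\kappa=o(n)$.

\paragraph{Global versus two-terminal connectivity.}
In restricted models the global problem can be strictly harder than the problem with two given terminals. Blikstad, Jiang, Mukhopadhyay and Yingchareonthawornchai \cite{BJMY25} prove such a separation for two-party communication.

\section{Technical Overview}

It suffices to distinguish $\kappa\le k$ from $\kappa\ge(1+O(\eps))k$. Suppose that we knew a set $A$ containing one side of a minimum vertex cut and avoiding the other side. Then we would only have to estimate the maximum matching between $A$ and its complement. The difficulty is that a graph has many plausible sets $A$, and we cannot afford a matching computation for each.

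\paragraph{Few candidates.}
We first sample a fraction $p=k^{-\delta}$ of the edges. The sample does not reveal the size of a cut. It does let us list $\exp(\Otil(p^{-2}))$ sets, one of which describes a small cut if there is one. We merge vertices along sampled edges, as in Bor\r{u}vka's algorithm, and arrange that only $\Otil(p^{-2})$ vertices of the cut could cause a wrong merge. We then try all possibilities for those vertices.

\paragraph{One certificate for all candidates.}
If $s$ and $t$ are joined by $k$ disjoint paths, then the net number of path edges leaving $A$ is $k$ for \emph{every} set $A$ that separates $s$ from $t$. We cannot follow these paths, since they may be very long. Instead we run multiplicative weights on the candidates. In each round the current weights define a potential $x\colon V\to[0,1]$, and we look for a matching of directed edges along which $x$ drops by about $k$ in total. The number of rounds depends only logarithmically on the number of candidates.

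Each round solves a fresh matching problem and passes on only an explicit sample of its solution. This matters because the known sublinear matching oracles can be nested only a constant number of times.

\paragraph{Matching with few queries.}
The required matching may be far smaller than $n$, and its weights span many scales. We cut the range of $x$ into windows, so that each window needs only $O(k)$ edges of comparable weight. In each window we run a constant number of auction rounds on implicitly represented matchings. The resulting cost is the volume of the set $\{x>\eps\}$ divided by $k^{\Omega_\eps(1)}$. This locality pays for trying many sources $s$ when one side of the cut is small.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:template} analyzes the multiplicative weights algorithm, assuming a subroutine that Section~\ref{sec:implement} implements. Section~\ref{sec:main} constructs the candidates and proves the three theorems.

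\section{Preliminaries}\label{sec:prelim}

Fix $\eps\in(0,1/50]$. Hidden constants, including the powers of $\log n$ in $\Otil(\cdot)$, may depend on $\eps$. We write $c$ for a sufficiently large constant and assume that $n$ is large. ``With high probability'' (whp) means with probability $1-n^{-c'}$ for any desired constant $c'$. When we discuss time, arithmetic operations have unit cost.

We write $N(v)$ for the neighborhood of $v$, $N[v]=N(v)\cup\{v\}$, and $y_+=\max\{y,0\}$. For $z\in\mathbb R^V$ let $z(A)=\sum_{v\in A}z_v$. Our algorithms first query all degrees, so they know $\vol(A)=\sum_{v\in A}\deg(v)$ for every set $A$. By sampling positions in the adjacency lists, they can sample each edge independently with probability $p$ using $O(pm)$ expected queries.

All our subroutines receive a parameter $k$ such that
\begin{equation}\label{eq:standing}
k\ge(\log n)^{c_0}\qquad\text{and}\qquad \deg(v)\ge(1+2\eps)k\quad\text{for all }v\in V,
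\end{equation}
where $c_0$ is a large constant depending on $\eps$. In particular, $n\le 2m/k$.

\begin{definition}[Cuts and representatives]
A \emph{cut} is a partition $(L,S,R)$ of $V$ with $L,R\neq\emptyset$ and no edge between $L$ and $R$. A set $A$ \emph{represents} the cut if $L\subseteq A\subseteq L\cup S$. For any set $A$, let $\mu(A)$ be the size of a maximum matching among the edges between $A$ and $V\setminus A$.
\end{definition}

\begin{definition}[Arc matchings and flux]
An \emph{arc} $(u,v)$ is an edge directed from its \emph{tail} $u$ to its \emph{head} $v$. Two arcs \emph{conflict} if they have the same tail or the same head. An \emph{arc matching} is a set of arcs without conflicts. The \emph{flux} of a set $M$ of arcs with respect to $x\in\mathbb R^V$ is
\[
\sigma_M(x)=\sum_{(u,v)\in M}(x_u-x_v).
\]
We abbreviate $\sigma_M(\one_A)$ to $\sigma_M(A)$.
\end{definition}

\begin{lemma}\label{lem:weak}
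Let $M$ be an arc matching and let $A\subseteq V$. At most $2\mu(A)$ arcs of $M$ have exactly one end in $A$. If $A$ represents $(L,S,R)$, then $\mu(A)\le|S|$. If moreover $M$ lies in $G-C$ for some $C\subseteq S$, then $\sigma_M(A)\le|S|-|C|$.
\end{lemma}
\begin{proof}
The arcs of $M$ that leave $A$ form an ordinary matching, and so do those that enter $A$. If $A$ represents the cut, then every edge leaving $A$ has an end in $S$. For an edge of $G-C$, this end is in $S\setminus C$.
\end{proof}

An \emph{oracle} for a matching is a data structure that, given a node, returns the matching edge at that node or reports that there is none. We use four known results.

\begin{theorem}[Theorem 4.1, \cite{BKS23}]\label{thm:bks}
Fix $\beta>0$ and $0<a\le1/5$. Let $H$ be an $\ell$-node graph with adjacency matrix access, and let $A$ be a set of nodes whose membership can be tested in time $t$. In time $\Otil((t+\ell)\ell^{1-a})$ one can either return $\bot$ or build an oracle for a matching in $H[A]$ of size at least $10^{-8}\beta^5\ell$. The oracle has worst-case query time $\Otil((t+\ell)\ell^{4a})$. If $H[A]$ has a matching of size $\beta\ell$, then $\bot$ is not returned. Here $\Otil$ hides powers of $\log\ell$, and the guarantees hold with probability $1-o(1)$ as $\ell\to\infty$.
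\end{theorem}

The greedy maximal matching for a given order of the edges can be evaluated locally. To test an edge, recursively test the earlier adjacent edges in order, and stop at the first one that is in the matching. The following is the bound of Yoshida, Yamamoto and Ito for greedy independent sets, applied to the line graph.

\begin{theorem}[\cite{YYI12}]\label{thm:yyi}
In a multigraph of maximum degree $D$, for a uniformly random order and a uniformly random starting edge, this procedure makes at most $D$ calls in expectation.
\end{theorem}

\begin{theorem}[Multiplicative weights \cite{FS97}; Theorem 2.2, \cite{CL06}]\label{thm:hedge}
Let $\cB$ be a finite set, $\Lambda\ge\ln|\cB|$, and $z_1,\dots,z_T\colon\cB\to[-Z,Z]$. Let $P_i$ be the distribution on $\cB$ proportional to $\exp\bigl(-\sqrt{2\Lambda/T}\,\sum_{j<i}z_j(A)/Z\bigr)$. Then
\[
\frac1T\sum_{i}\E_{A\sim P_i}[z_i(A)]\le\min_{A\in\cB}\frac1T\sum_i z_i(A)+Z\sqrt{2\Lambda/T}.
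\]
\end{theorem}

\begin{theorem}[Theorem 1, \cite{ABRR25}, in the bipartite form of their Section 4]\label{thm:abrr}
For every $\delta>0$ there is $\gamma>0$ such that estimating the maximum matching size of a bipartite graph with $k$ nodes per side within $\pm2\gamma k$, with probability $2/3$, requires $\Omega(k^{2-\delta})$ adjacency matrix queries.
\end{theorem}

\section{A Template Algorithm}\label{sec:template}

In this section we show how to examine a large family of candidate sets all at once.

\begin{definition}[Instance]
An \emph{instance} of width $W\ge1$ and volume $\nu$ is a tuple $(s,t,C,\cB)$. Here $s$ and $t$ are distinct non-adjacent vertices, $C\subseteq V\setminus\{s,t\}$, and $\cB$ is a non-empty family of vertex sets, with repetitions allowed. Every $A\in\cB$ must contain $N(s)\setminus C$, be disjoint from $N(t)\setminus C$, and satisfy $\mu(A)\le Wk$ and $\vol(A)\le\nu$.
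\end{definition}

The template accesses the graph only through the following subroutine.

\begin{lemma}\label{lem:flux}
There are a constant $\delta_1\in(0,1/8]$ and a procedure $\flux(x,C,q)$, for $x\in[0,1]^V$, $C\subseteq V$ and $q\in(0,1]$, with the following properties. The procedure implicitly chooses an arc matching $M$ in $G-C$ with $\sigma_M(x)\ge0$, and it returns a vector $z\in\mathbb R^V$.
\begin{enumerate}[(a)]
\item If $G-C$ contains $r\le2k$ vertex-disjoint paths, each from a vertex with $x=1$ to a vertex with $x=0$, then $\E[(r-\sigma_M(x))_+]\le32\eps k$.
\item For every fixed set $A$ and every $W\ge1$ with $\mu(A)\le Wk$,
\[
\Pr\bigl[\,|z(A)-\sigma_M(A)|>\eps k\,\bigr]\le2\exp\bigl(-\Omega(qk/(W\log^2n))\bigr).
\]
If $q=1$, then $z(A)=\sigma_M(A)$.
\item The expected number of queries is $\Otil\bigl(\vol(U)(k^{-\delta_1}+qk^{1/4})\bigr)$, where $U=\{v:x_v>\eps\}$. The expected time has the same bound plus $\Otil(n)$.
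\end{enumerate}
\end{lemma}

\begin{algorithm}[h]
\textbf{Input:} An instance $(s,t,C,\cB)$ of width $W$.

Set $\Lambda=\ln|\cB|+\ln n$, $\;T=\lceil cW^2\Lambda\rceil$, $\;Z=3Wk$, and $q=\min\{1,\,cW\Lambda\log^2n/k\}$.

For $i=1,\dots,T$:
\begin{itemize}
\item \textit{Step 1.} Let $P_i$ be the distribution on $\cB$ that Theorem~\ref{thm:hedge} defines from $z_1,\dots,z_{i-1}$. Set $x_i=\E_{A\sim P_i}[\one_A]$.
\item \textit{Step 2.} Set $z_i=\flux(x_i,C,q)$.
\end{itemize}

\textbf{Output:} \Small{} if $|C|+\min_{A\in\cB}\frac1T\sum_i z_i(A)\le(1+2\eps)k$, and \Lrg{} otherwise.
\caption{Template Algorithm.}\label{alg:template}
\end{algorithm}

\begin{lemma}\label{lem:template}
Let $W$ and $\Lambda$ be at most polynomial in $n$. On an instance of volume $\nu$, Algorithm~\ref{alg:template} makes $\Otil(\nu W^3\Lambda^2k^{-\delta_1})$ expected queries. Whp:
\begin{enumerate}[(i)]
\item if some $A\in\cB$ represents a cut $(L,S,R)$ with $C\subseteq S$ and $|S|\le(1+\eps)k$, it outputs \Small;
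\item if $\kappa\ge(1+38\eps)k$, it outputs \Lrg.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sum_v(x_i)_v\deg(v)\le\nu$, so the set $\{x_i>\eps\}$ has volume at most $\nu/\eps$. The query bound follows from Lemma~\ref{lem:flux}(c).

Let $M_i$ be the arc matching chosen in round $i$. By Lemma~\ref{lem:flux}(b) and a union bound, whp
\begin{equation}\label{eq:accurate}
|z_i(A)-\sigma_{M_i}(A)|\le\eps k\qquad\text{for all } i\le T\text{ and all }A\in\cB.
\end{equation}
Together with Lemma~\ref{lem:weak}, this gives (i), and it also gives $|z_i(A)|\le Z$.

For (ii), let $r=(\lceil(1+38\eps)k\rceil-|C|)_+\le2k$. By Menger's theorem, $G-C$ has $r$ internally disjoint paths from $s$ to $t$. Deleting $s$ and $t$ leaves $r$ vertex-disjoint paths from $N(s)\setminus C$, where $x_i=1$, to $N(t)\setminus C$, where $x_i=0$. Hence the variables $(r-\sigma_{M_i}(x_i))_+\in[0,2k]$ have mean at most $32\eps k$ given the past. Since $T\ge c\ln n$, Azuma's inequality shows that whp
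\[
\frac1T\sum_i\sigma_{M_i}(x_i)\ge r-33\eps k.
\]
Flux is linear, so $\E_{A\sim P_i}[\sigma_{M_i}(A)]=\sigma_{M_i}(x_i)$. Also $Z\sqrt{2\Lambda/T}\le\eps k$. By \eqref{eq:accurate} and Theorem~\ref{thm:hedge},
\[
|C|+\min_{A\in\cB}\frac1T\sum_iz_i(A)\ge|C|+r-35\eps k\ge(1+3\eps)k.\qedhere
\]
\end{proof}

\section{Implementing the Template with Sublinearly Many Queries}\label{sec:implement}

We prove Lemma~\ref{lem:flux} in three stages. We first solve weighted matching in an abstract access model, then simulate that model in $G$, and finally combine the scales of $x$. In each stage, the running time exceeds the stated cost by at most polylogarithmic factors, apart from $\Otil(n)$ bookkeeping in the last stage.

\subsection{An Auction on Oracles}

Let $B$ be a bipartite multigraph with $\ell$ left nodes, at most $n$ right nodes, at most $n^2$ edges, and weights $w$ in $[0,1]$. We say that we have \emph{scan access} to $B$ if we can
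\begin{itemize}
\item list the edges between two given nodes at cost $1$;
\item \emph{scan} a node, that is, list all its edges, at cost $\ell$;
\item sample each edge independently with probability $\rho$ at expected cost $\rho\ell^2+\ell$.
\end{itemize}
The right side may be much larger than $\ell$, so we cannot afford to treat $B$ as a matrix.

\begin{lemma}\label{lem:auction}
For every $\zeta>0$ there is $\delta_1\in(0,1/8]$ such that the following holds when $\ell\ge(\log n)^c$. At expected cost $O(\ell^{2-\delta_1})$ we can build an oracle for a matching $M$ of $B$, with cost $O(\ell^{5/4})$ per call. With probability at least $1-\zeta$, the weight of $M$ is within $\zeta\ell$ of the maximum.
\end{lemma}

The proof uses an auction in the style of \cite{DGS86,ALT21}. As in \cite{BKS23}, each oracle is built on top of the previous ones. From \cite{BR24} we take two devices: fixing a pair of dual values turns the tight edges into an induced subgraph, and dual constraints may fail at a few outliers.

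\begin{proof}
Let $Q=\lceil5/\zeta\rceil$. Round the weights down to multiples of $1/Q$, delete the edges of weight zero, and multiply by $Q$. The weights now lie in $\{1,\dots,Q\}$. In these units the rounding loses at most $\ell$, and we can afford a total loss of $5\ell$. Let $e_0>0$ be a small constant, fixed below, and let $D=\ell^{e_0}$.

\paragraph{A dense part and a thin part.}
This step is a form of filtering \cite{LMSV11}. Sample the edges with probability $\rho=\ell^{-e_0/2}$, and consider all edges in a fixed order. An edge $uv$ with $u$ on the left is \emph{open} if, at its turn, $v$ is unclaimed and $u$ has made fewer than $Q$ claims through edges of weight $w(uv)$. If an open edge is sampled, then $u$ \emph{claims} $v$. Only the sampled edges are needed to find the claims.

The \emph{dense part} consists of all edges at claimed nodes. At most $Q^2\ell$ nodes are claimed, so the dense part is an $O(\ell)\times O(\ell)$ matrix whose entries cost $1$ each. The \emph{thin part} consists of the edges that would still be open at the end. These edges were all open at their turn. Each open edge is sampled with probability $\rho$ independently of the past, and each node has at most $Q^2$ sampled open edges. So whp the thin part has maximum degree $O(\log n/\rho)\le D$.

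We discard all other edges. To bound the loss, take a maximum-weight matching. If its edge $uv$ is discarded, then $u$ has claimed $Q$ nodes through edges of the same weight. Different left nodes claim disjoint sets, and the matching uses at most $\ell$ right nodes. Hence all but $\ell/Q$ such nodes $u$ can be rematched to an unused node that they claimed. The loss is at most $\ell$.

\paragraph{The auction.}
We maintain a matching $M$, initially empty. Each left node has a profit $\pi_u$, initially $Q$, and each right node has a price $y_v$, initially $0$. A left node is \emph{active} if it is unmatched and $\pi_u>0$. An edge $uv$ is \emph{eligible} if $u$ is active and $w(uv)=\pi_u+y_v$. We repeat the following round $2Q^2$ times.
\begin{enumerate}
\item Find a matching $M'$ of eligible edges such that the eligible edges disjoint from $M'$ have a vertex cover of size at most $\ell/(2Q^3)$. For the analysis, call the nodes of this cover \emph{outliers}.
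\item For each $uv\in M'$, replace the edge of $M$ at $v$, if any, by $uv$, and increase $y_v$ by $1$.
\item Decrease $\pi_u$ by $1$ for each node $u$ that was active at the start of the round and is not covered by $M'$.
\end{enumerate}
By induction, the following invariants hold. Every edge that avoids the outliers satisfies $w(uv)\le\pi_u+y_v$. Indeed, if such an edge is tight and $\pi_u$ decreases, then $v$ is covered by $M'$, so $y_v$ increases. Every edge of $M$ satisfies $w(uv)=\pi_u+y_v-1$. All prices are at most $Q$, and only matched nodes have a positive price.

In each round, every active node either raises a price or lowers its own profit. Each of these events occurs at most $Q\ell$ times overall. The number of active nodes never increases, so at most $\ell/Q$ nodes are active at the end. There are also at most $\ell/Q$ outliers in total. Therefore every matching in the dense and thin parts has weight at most
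\[
\sum_u\pi_u+\sum_vy_v+Q\cdot\frac{\ell}{Q}\;\le\; w(M)+|M|+Q\cdot\frac{\ell}{Q}+\ell\;\le\; w(M)+3\ell.
\]
The total loss is at most $5\ell$, as required.

\paragraph{Finding $M'$.}
Let $\beta=1/(4Q^5)$. We go through the at most $Q^2$ pairs $(\pi,y)$ with $\pi\ge1$ and $\pi+y\le Q$. For each pair, let $A$ consist of the active nodes of profit $\pi$ and the right nodes of price $y$ that are not yet covered by $M'$. The eligible edges inside $A$ are exactly the edges of weight $\pi+y$ inside $A$. We alternate two calls, each time adding the result to $M'$ and updating $A$.

The \emph{dense call} applies Theorem~\ref{thm:bks} to $A$ and the edges of weight $\pi+y$ in the dense part, with parameter $\beta/(Q^2+1)$. It either adds $\Omega(\ell)$ edges or shows that these edges have no matching of size $\beta\ell$ inside $A$.

The \emph{thin call} takes the greedy matching, in a random order, of the thin edges of weight $\pi+y$ inside $A$. It omits the edges whose local test needs more than $D^3$ calls. There are at most $\ell D$ thin edges. By Theorem~\ref{thm:yyi} and Markov's inequality, with probability $1-D^{-1/2}$ at most $\ell/\sqrt D$ edges are omitted. So if there is a thin matching of size $\beta\ell$, the call adds at least $\beta\ell/4$ edges. Finding the new edge at a given node takes $O(D^5)$ scans and membership tests for $A$.

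As long as the eligible edges inside $A$ have a matching of size $2\beta\ell$, the two calls together add $\Omega(\ell)$ edges. Since $|M'|\le\ell$, a fixed constant number of alternations brings the matching number below $2\beta\ell$. By K\H{o}nig's theorem, the remaining eligible edges of all pairs have a cover of size at most $2\beta Q^2\ell=\ell/(2Q^3)$.

\paragraph{Cost.}
The total number $I$ of dense and thin calls depends only on $\zeta$. We keep a \emph{state oracle} that returns the profit or price of a node and its edges in $M$ and $M'$. Membership in $A$, and the state after an update, can be computed from $O(1)$ calls to the previous state oracle and to the new matching oracle.

Suppose that the state oracle costs $O(\ell^{1+e})$, where $e_0\le e\le1/40$. A dense call with $a=2e$ has preprocessing cost $\Otil(\ell^{2-e})$ and oracle cost $\Otil(\ell^{1+9e})$. A thin call needs no preprocessing and has oracle cost $O(\ell^{1+6e})$. In both cases the new state oracle costs $O(\ell^{1+10e})$. Taking $e_0=10^{-I}/4$ and $\delta_1=e_0/2$ gives the stated costs. The total failure probability is $o(1)$.

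Finally, we make the oracle describe a matching even after a failure. We fix its random bits, start every call from the state reached after preprocessing, and abort any computation that exceeds its cost bound. An edge of $B$ belongs to $M$ if and only if the calls at both of its ends return it.
\end{proof}

\subsection{Matching Inside One Window}

Set $b=\lceil1/\eps\rceil$ and $\theta=b^{-b}$. The next lemma hashes vertices into buckets, a standard way to make an additive error proportional to the size of the matching (see, e.g., \cite{AKL16}).

\begin{lemma}\label{lem:window}
Let $X\subseteq V$, and let $h\le k$ satisfy $h=\Omega(k/\log n)$. Suppose that some arcs with tail in $X$ are \emph{admissible} and have weights $w$ in $[\theta,1]$. Suppose also that admissibility and weight can be computed from the ends of an arc without queries. With $\Otil(\vol(X)k^{-\delta_1})$ expected queries we can build an oracle for an arc matching $M$ of admissible arcs with the following properties.
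\begin{enumerate}[(i)]
\item For every fixed arc matching $M^\circ$ of at most $4k/\theta$ admissible arcs,
\[
\E[(w(M^\circ)-w(M))_+]\le\eps w(M^\circ)+3h.
\]
\item One call finds the arc of $M$ with a given tail or a given head, using $\Otil(\vol(X)k^{-3/4})$ queries.
\item We can sample each arc of $M$ independently with probability $q$, using $O(qk)$ expected calls.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta=\eps^2\theta/24$. For each power of two $\ell\in[h,16k/(\eps\theta)]$, hash the vertices of $X$ independently into $\ell$ buckets. Empty every bucket of volume more than $\vol(X)/(\zeta\ell)$; there are at most $\zeta\ell$ such buckets. Let $B$ have the buckets as left nodes, $V$ as right nodes, and an edge for each admissible arc whose tail remains in a bucket.

We simulate scan access to $B$. By \eqref{eq:standing}, a bucket has at most $\vol(X)/(\zeta\ell k)$ vertices, and $|X|\le\vol(X)/k$. Recall that $\ell=O(k)$.
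\begin{itemize}
\item Listing the edges between a bucket and a vertex takes $O(\vol(X)/\ell^2)$ pair queries.
\item Scanning a bucket takes $O(\vol(X)/\ell)$ neighbor queries.
\item Scanning a right node takes $|X|=O(\vol(X)/\ell)$ pair queries.
\item Sampling takes $\rho\vol(X)$ expected neighbor queries.
\end{itemize}
So one unit of cost is $O(\vol(X)/\ell^2)$ queries. If all buckets are empty we return the empty matching at once. Otherwise $\vol(X)/\ell^2=\Omega(1)$, so the same bound holds for time.

Apply Lemma~\ref{lem:auction} to obtain $M_\ell$. Estimate $w(M_\ell)$ within $\pm h$ whp by calling the oracle at $\Otil(1)$ random buckets. Let $M$ be the matching with the largest estimate. The query bounds and (ii) follow. For (iii), sample the buckets with probability $q$.

For (i) we may assume $|M^\circ|\ge h$. Consider the $\ell$ with $2|M^\circ|/\eps\le\ell<4|M^\circ|/\eps$. Each arc of $M^\circ$ shares its bucket with another arc of $M^\circ$ with probability at most $\eps/2$. The emptied buckets, the error in Lemma~\ref{lem:auction}, and its failure event each lose at most $\zeta\ell$ more in expectation. Since $\ell<4w(M^\circ)/(\eps\theta)$,
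\[
\E[(w(M^\circ)-w(M_\ell))_+]\le\tfrac{\eps}{2}w(M^\circ)+3\zeta\ell\le\eps w(M^\circ).
\]
Choosing by the estimates loses at most $3h$ in expectation.
\end{proof}

\subsection{Combining the Scales}

We separate the scales by gaps, following Gupta and Peng \cite{GP13}. One additional issue arises here. A call in a large window is expensive, so we cannot afford to check each sampled light arc for conflicts with heavier arcs. We correct for conflicts from the side of the heavier arc instead.

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
Choose $j\in\{0,\dots,b-1\}$ uniformly, and let $\lambda_g=b^{\,b-j}\theta^{\,g}$ for $g\ge0$. Let $\Gamma=O(\log n)$ be the least index with $\lambda_\Gamma\le\eps k/n$. The \emph{drop} of an arc $(u,v)$ is $x_u-x_v$. For $0\le g<\Gamma$, an arc has \emph{class} $g$ if its drop lies in $(\lambda_{g+1},\lambda_g/b]$.

Choose $\phi\in[0,\lambda_0)$ uniformly. The \emph{windows} of class $g$ are the intervals $[\phi+i\lambda_g,\phi+(i+1)\lambda_g)$ for $i\in\mathbb Z$. Every window is contained in a window of each earlier class. We say that $v$ lies in a window if $x_v$ does.

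Let $\omega_g=\min\{1,\lambda_g\}$ and $h=\eps k/\Gamma$. For each class $g$ and each of its windows, apply Lemma~\ref{lem:window} to the set $X$ of vertices of $U\setminus C$ in the window, provided that $X\ne\emptyset$. The admissible arcs are the class-$g$ arcs of $G-C$ with tail in $X$ and head in the window. The weight of an arc is its drop divided by $\omega_g$, which lies in $[\theta,1]$.

Let $M_g$ be the union of the resulting matchings over the windows of class $g$. It is an arc matching. Let $F=\bigcup_gM_g$, and let $M$ consist of the arcs of $F$ that conflict with no arc of $F$ from an earlier class. Then $M$ is an arc matching, and all its drops are positive.

\paragraph{Proof of (a).}
On each of the $r$ paths, choose a minimal set of forward arcs $(u,v)$ with positive drop whose intervals $[x_v,x_u]$ cover $(\eps,1]$. By minimality, all their tails are in $U$, and no point lies in three of the intervals. The arcs chosen on all paths form an arc matching $M^*$ that covers each point at most $2r$ times. Hence
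\[
(1-\eps)r\le\sigma_{M^*}(x)\le2r.
\]
A class-$g$ arc has drop more than $\theta\lambda_g$. So a window of class $g$ contains at most $2r/\theta\le4k/\theta$ class-$g$ arcs of $M^*$, and Lemma~\ref{lem:window}(i) applies to them.

We now add up the losses. The arcs of $M^*$ with drop at most $\eps k/n$ contribute at most $\eps k$. Any other arc has no class for only one value of $j$. If it has a class, then its ends lie in different windows of that class with probability at most $1/b$. These two events lose at most $4\eps r$ in expectation. At most $3/\omega_g$ windows of class $g$ meet $[0,1]$, so the errors of Lemma~\ref{lem:window} lose at most $2\eps r+9h\Gamma$ in expectation. Altogether,
\[
\E[(r-\sigma_F(x))_+]\le7\eps r+10\eps k.
\]
An arc of class $g$ conflicts with at most two arcs of each later class. Their total drop is at most $2\sum_{g'>g}\lambda_{g'}/b\le4\eps\lambda_{g+1}$, which is less than $4\eps$ times its own drop. Hence $\sigma_M(x)\ge(1-4\eps)\sigma_F(x)$, and
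\[
\E[(r-\sigma_M(x))_+]\le11\eps r+10\eps k\le32\eps k.
\]

\paragraph{The vector $z$.}
For an arc $e=(u,v)$, let $\chi_e=\one_{\{u\}}-\one_{\{v\}}$. Each arc $e'\in F\setminus M$ conflicts with some arcs of $F$ from earlier classes. Its \emph{owner} is the one whose class is latest; in case of a tie, it is the one that shares the tail of $e'$. For $e\in F$ define
\[
z_e=\chi_e-\sum_{e'\text{ owned by }e}\chi_{e'},\qquad\text{so that}\qquad\sum_{e\in F}z_e=\sum_{e\in M}\chi_e.
\]
Sample each arc of $F$ independently with probability $q$, and return $z=q^{-1}\sum_{e\text{ sampled}}z_e$.

\paragraph{Proof of (b).}
Condition on $F$. Then $\E[z(A)]=\sigma_M(A)$. An arc owns at most $2\Gamma$ arcs, so $|z_e(A)|\le2\Gamma+1$. By Lemma~\ref{lem:weak}, at most $2\Gamma Wk$ arcs of $F$ have exactly one end in $A$, and each of them appears in at most two vectors $z_e$. So $\sum_e|z_e(A)|\le4\Gamma Wk$. Thus $z(A)$ is a sum of independent terms of size $O(\Gamma/q)$ with total variance $O(\Gamma^2Wk/q)$. Bernstein's inequality gives (b).

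\paragraph{Proof of (c).}
The sets $X$ of one class partition $U\setminus C$, so preprocessing takes $\Otil(\vol(U)k^{-\delta_1})$ expected queries. Let $e$ be a sampled arc of class $g$. To compute $z_e$, we first find the arcs of later classes that conflict with $e$. For each such arc $e'$, of class $g'$, we look up its tail and its head in $M_g,\dots,M_{g'-1}$. This determines whether $e$ owns $e'$.

In total we make $O(\Gamma^2)$ calls. Because the windows are nested, all of these calls go to windows contained in the window of $e$. Each therefore takes $\Otil(\vol(X)k^{-3/4})$ queries, where $X$ is the set belonging to the window of $e$. Summing over the $O(qk)$ expected samples in each window gives $\Otil(\vol(U)\,qk^{1/4})$.
\end{proof}

\section{Proof of our Main Theorems}\label{sec:main}

Both algorithms rest on a \emph{gap test}. Given $k$ satisfying \eqref{eq:standing}, a gap test answers whp \Small{} if $\kappa\le k$, and \Lrg{} if $\kappa\ge(1+38\eps)k$.

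\paragraph{From gap tests to approximation.}
Let $d_{\min}\ge\kappa$ be the minimum degree. Start at $k=d_{\min}/(1+2\eps)$, and divide $k$ by $1+\eps$ after each answer \Small. At the first answer \Lrg, output $\hat\kappa=k$. Whp every value $k$ that we reach satisfies
\[
\kappa\le(1+38\eps)(1+\eps)k\le(1+40\eps)k\le2k,
\]
and the final value also satisfies $k<\kappa$. If $k$ falls below $(\log n)^{c_0}$, then whp $\kappa=\Otil(1)$; in this case we read the whole graph and compute $\kappa$ exactly. There are $O(\log n)$ tests. After rescaling $\eps$, it therefore suffices to construct gap tests with the claimed costs.

\subsection{Proof of Theorem~\ref{thm:main}}

Set $\delta=\delta_1/8$ and $p=k^{-\delta}$. We first construct the candidates. Merging components through many disjoint connectors is also the basis of the sampling arguments in \cite{CGK14}. Here we additionally need the merging process to have a short description.

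\begin{lemma}\label{lem:candidates}
With $\Otil(pm)$ expected queries we can compute a family $\cA$ of vertex sets with $\ln|\cA|=\Otil(p^{-2})$ and the following property. For every fixed cut $(L,S,R)$ with $|S|\le k$, whp some $A\in\cA$ represents a cut $(L',S',R')$ with $|S'|\le(1+\eps)k$ and $R\subseteq R'$.
\end{lemma}
\begin{proof}
It suffices to succeed with probability $4/5$, since we can take the union of $O(\log n)$ independent families. Set
\[
\alpha=\frac{p\eps k}{8},\qquad D=\Bigl\lceil\frac{4k}{\alpha}\Bigr\rceil,\qquad\rho=\frac{c\log n}{\alpha},\qquad J=\lceil\log_2n\rceil+1,
\]
and $K=\lceil10(J+1)(D+1)\rho k\rceil+D^2=\Otil(p^{-2})$. Draw independent vertex samples $Y_0,\dots,Y_J$ at rate $\rho$ and edge samples $H_1,\dots,H_J$ at rate $p$. Read the adjacency lists of $Y_0$. This takes $\Otil((p+\rho)m)=\Otil(pm)$ expected queries, and we make no others.

\paragraph{Runs.}
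A sequence of vertex sets $\Phi_0,\dots,\Phi_J$ determines a \emph{run}, which is a sequence of partitions of $V$. The vertices of $Y_0\setminus\Phi_0$ are called \emph{anchors}. In round $0$, each anchor starts a part, and every other vertex joins the part of its smallest adjacent anchor. If some vertex cannot do so, the run is void.

In round $i\ge1$, we define the following for each current part $P$.
\begin{itemize}
\item $a_P$ is the smallest anchor in $P$.
\item $B_P$ is a maximal set of edges of $H_i$ between $P$ and $V\setminus P$, chosen greedily in a fixed order, with at most $D$ edges at each vertex of $P$ and at most one edge at each other vertex.
\item $E_P$ consists of the edges of $B_P$ and the edges of $G$ from $a_P$ to $V\setminus P$, restricted to those whose outer end is in $Y_i$.
\end{itemize}
We then merge parts along all edges of $\bigcup_PE_P$ that have no end in $\Phi_i$.

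Let $\cA$ contain every union of at most $K$ parts of one partition, over all runs in which every $|\Phi_i|\le K$. Then $|\cA|\le(J+1)(n+1)^{K(J+2)}$, as required.

\paragraph{The honest run.}
Consider the run with $\Phi_0=S\cap Y_0$ in which, for $i\ge1$, the set $\Phi_i$ consists of the vertices of $S$ incident to $\bigcup_PE_P$. No anchor is in $S$. So a vertex of $S$ enters $\Phi_i$ only if it is in $Y_i$, or if one of the at most $D$ edges at it in the set $B_P$ of its own part ends in $Y_i$. The sets $B_P$ are independent of $Y_i$, so $\E|\Phi_i|\le(D+1)\rho k$. By Markov's inequality, with probability at least $9/10$ all the sets $\Phi_i$ have size at most $K$.

Every vertex has at least $2\eps k$ neighbors outside $S$, so whp the run is not void. All merges use edges that avoid $S$. Hence each part either has an anchor in $L$ and lies in $L\cup S$, or has an anchor in $R$ and lies in $R\cup S$. Call the former \emph{$L$-parts}. Call a part $P$ \emph{light} if $|P\cap S|\le\alpha/(4D)$. At most $4Dk/\alpha\le D^2$ parts of a partition are not light.

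Let $P$ be a light $L$-part at the start of round $i$. Call an edge \emph{clean} if it joins $P\setminus S$ to $V\setminus(P\cup S)$. Both ends of a clean edge are in $L$. There are three cases.

\emph{Case 1: $a_P$ has at least $\eps k/2$ clean edges.} Whp one of them ends in $Y_i$, so $P$ is merged with another $L$-part.

\emph{Case 2: the clean edges contain a matching of size at least $\eps k/4$.} Whp at least $\alpha$ edges of this matching are in $H_i$. For each such edge $uv$ with $u\in P$, maximality implies that $v$ is covered by $B_P$ or that $u$ has $D$ edges in $B_P$. One of these alternatives holds for at least $\alpha/2$ of the edges.
\begin{itemize}
\item Under the first, at least $\alpha/2$ edges of $B_P$ end outside $S$. At most $D|P\cap S|\le\alpha/4$ of them start in $S$.
\item Under the second, at least $D\alpha/2\ge2k$ edges of $B_P$ start outside $S$. At most $k$ of them end in $S$.
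\end{itemize}
Either way, $B_P$ has at least $\alpha/4$ clean edges, and their outer ends are distinct. Whp one of these ends is in $Y_i$, so $P$ is merged with another $L$-part.

\emph{Case 3: neither of the above holds.} Form $S'$ by adding to $S$ the outer ends of the clean edges at $a_P$, together with a minimum vertex cover of the other clean edges. By K\H{o}nig's theorem, $|S'|\le k+\eps k/2+\eps k/4$. Let $L'=P\setminus S'$ and $R'=V\setminus(P\cup S')$. No edge joins $L'$ to $R'$. Moreover $a_P\in L'$, and $R\subseteq R'$ because we added only vertices of $L$. So $P$ represents a cut as required.

Suppose that Case 3 never occurs. A light $L$-part at the end of a round is then a union of at least two light $L$-parts from the start of the round. So the number of light $L$-parts at least halves in each round, and none is left after $J$ rounds. The union of the at most $D^2\le K$ remaining $L$-parts represents $(L,S,R)$.
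\end{proof}

\paragraph{The gap test.}
Compute $\cA$, and draw a fresh edge sample $H_0$ at rate $p$. Choose $c\log n$ random vertices as \emph{sinks} and read their adjacency lists. For each power of two $\nu\in[\eps k^2,4m]$, do the following. (Sampling sources according to a guessed volume is as in \cite{NSY19}.)
\begin{enumerate}
\item Let $V_\nu$ be the set of vertices of degree at most $3\nu/(\eps k)$. Make each $v\in V_\nu$ a \emph{source} independently with probability $\min\{1,c\deg(v)\log n/\nu\}$. Read the adjacency lists of the sources.
\item For each source $s$ and each sink $t\notin N[s]$, let $C=N(s)\cap\bigl(N(t)\cup(V\setminus V_\nu)\bigr)$. Replace each $A\in\cA$ by
\[
A'=\bigl((A\cup N[s])\cap V_\nu\bigr)\setminus N[t].
\]
Let $\cB$ consist of those sets $A'$ with $\vol(A')\le7\nu/\eps$ for which $H_0$ has no matching of size more than $2k$ between $A'$ and its complement.
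\item If $\cB\neq\emptyset$, run Algorithm~\ref{alg:template} on $(s,t,C,\cB)$ with $W=8/p$.
\end{enumerate}
Answer \Small{} if some run of Algorithm~\ref{alg:template} does, and \Lrg{} otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each set $A'$ contains $N(s)\setminus C$ and avoids $N(t)$. If $\mu(A')>8k/p$, then by a Chernoff bound $A'$ passes the test on $H_0$ with probability at most $e^{-2k}$. There are only $\exp(\Otil(p^{-2}))\le e^{k}$ sets $A'$ over all choices of $\nu$, $s$ and $t$. So whp every tuple in step 3 is an instance of width $8/p$. If $\kappa\ge(1+38\eps)k$, then by Lemma~\ref{lem:template}(ii) the test answers \Lrg{} whp.

Now suppose that $\kappa\le k$, and fix a cut with $|S|\le k$. Since $n\ge(1+2\eps)k$, whp some sink $t$ is outside $S$. Name the sides so that $t\in R$. Lemma~\ref{lem:candidates} holds whp for both namings, so some $A\in\cA$ represents a cut $(L',S',R')$ with $|S'|\le(1+\eps)k$ and $t\in R'$.

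By \eqref{eq:standing} we have $|L'|\ge\eps k$, and so $\vol(L')\ge\eps k^2$. Take the $\nu$ with $\nu/2<\vol(L')\le\nu$. Every vertex of $L'$ has degree at most
\[
|L'|+|S'|\le\nu/k+2k\le3\nu/(\eps k).
\]
Thus $L'\subseteq V_\nu$, and whp some source $s$ is in $L'$. For this pair $(s,t)$ we have $C\subseteq S'$, and $A'$ still represents $(L',S',R')$. Moreover,
\[
\vol(A')\le\nu+2k\cdot\frac{3\nu}{\eps k}\le\frac{7\nu}{\eps}\qquad\text{and}\qquad\mu(A')\le|S'|\le2k.
\]
Hence $A'\in\cB$, and by Lemma~\ref{lem:template}(i) the test answers \Small{} whp.

It remains to count queries. The family $\cA$ and the sample $H_0$ take $\Otil(pm)$ queries, and the sinks take $\Otil(n)=\Otil(m/k)$. For each $\nu$ there are $\Otil(m/\nu)$ sources in expectation, and reading their lists takes $\Otil(m/k)$ queries. Each source gives $O(\log n)$ runs of Algorithm~\ref{alg:template}, with $W=8/p$ and $\Lambda=\Otil(p^{-2})$. By Lemma~\ref{lem:template}, whose query bound does not depend on the width condition, these runs take
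\[
\Otil\Bigl(\frac m\nu\cdot\nu\,p^{-7}k^{-\delta_1}\Bigr)=\Otil(m/k^{\delta})
\]
expected queries in total.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We combine Theorem~\ref{thm:abrr} with three standard ingredients. The first is the reduction from bipartite matching to vertex connectivity (see \cite{BJMY25}). The second is a degree-preserving encoding as in \cite{ER18}. The third is a direct-sum argument as in \cite{GJPW18}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a bipartite graph $B$ with $k$ nodes per side, write $\mu(B)$ for its matching number. By Theorem~\ref{thm:abrr}, there is a threshold $\tau\le k$ such that distinguishing $\mu(B)\le\tau$ from $\mu(B)\ge\tau+\gamma k$ takes $\Omega(k^{2-\delta})$ queries. Otherwise, $O(1/\gamma)$ amplified tests would estimate $\mu(B)$ within $2\gamma k$. By Yao's principle, there is a distribution $\cD$ on such inputs for which error at most $1/3$ requires $\Omega(k^{2-\delta})$ queries. Let $\cD_1$ be $\cD$ conditioned on $\mu(B)\ge\tau+\gamma k$.

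\paragraph{The graph.}
Let $r=\lfloor n/(12k)\rfloor$. Given $B_1,\dots,B_r$, we build one gadget for each. Gadget $i$ has four sets $X,X',Y,Y'$ of size $k$ and two cliques $K_i,Z_i$ of size $4k$. Join $K_i$ completely to $X\cup X'$, join $Z_i$ completely to $Y\cup Y'$, and add a matching of size $k$ between $K_i$ and $Z_i$. For each pair $(u,v)\in\{1,\dots,k\}^2$, add
\[
x_uy_v\text{ and }x'_vy'_u\quad\text{if }uv\in B_i,\qquad\qquad x_ux'_v\text{ and }y_vy'_u\quad\text{otherwise.}
\]
Finally, add the leftover vertices to the clique $Z_1$, and join each $Z_i$ completely to $Z_{i+1}$.

The graph has $\Theta(nk)$ edges, and its degrees do not depend on the $B_i$. Order the adjacency lists by the indices $(u,v)$. Then each local query can be answered with at most one query to one of the $B_i$.

Suppose that we delete fewer than $4k$ vertices. Every clique keeps a vertex. So what remains of each block $K_i\cup X\cup X'$ is non-empty and connected, and the same is true of the rest of the graph. The graph is therefore disconnected exactly when the deleted set covers all edges leaving some block. These edges form two disjoint copies of $B_i$ and a disjoint matching of size $k$. By K\H{o}nig's theorem,
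\[
\kappa=k+2\min_i\mu(B_i)\in[k,3k].
\]
With $\eps=\gamma/2$, a $(1+\eps)$-approximation distinguishes $\min_i\mu(B_i)\le\tau$ from $\min_i\mu(B_i)\ge\tau+\gamma k$.

\paragraph{The direct sum.}
Suppose that an algorithm does this with error at most $1/10$ and at most $q$ queries. (Truncation and repetition bring any algorithm to this form at a constant-factor cost.) Given $B\sim\cD$, place it in a uniformly random gadget, and fill the other gadgets with independent samples from $\cD_1$. Simulate the algorithm. If it tries to make more than $10q/r$ queries to $B$, stop and answer that $\mu(B)\le\tau$. Otherwise return its answer.

If $\mu(B)\le\tau$, the error is at most $1/10$. If $B\sim\cD_1$, the position of $B$ is independent of the graph. By Markov's inequality we then stop early with probability at most $1/10$, so the error is at most $1/5$. Hence $10q/r=\Omega(k^{2-\delta})$, which gives $q=\Omega(nk^{1-\delta})=\Omega(m/\kappa^{\delta})$.
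\end{proof}

\subsection{Proof of Theorem~\ref{thm:time}}

When $n/k$ is small, we can replace Lemma~\ref{lem:candidates} by a family on which multiplicative weights has a product form.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
By the promise on $\kappa$, we may stop the search over $k$ once $k<n^{1-\eta}/2$. The gap test consists of independent trials, and it answers \Small{} if any run of Algorithm~\ref{alg:template} in any trial does.

In a trial, sample a set $Y$ of vertices at rate $\rho=\ln(4n/(\eps k))/(2\eps k)$. Abandon the trial if $|Y|>4\rho n$, and otherwise read the adjacency lists of $Y$. Each vertex of $Y$ starts a cluster, and each other vertex with a neighbor in $Y$ joins the cluster of one such neighbor. The set $O$ of the remaining vertices forms one more cluster. For each pair of distinct non-adjacent $s,t\in Y$, let $C=N(s)\cap N(t)$, and run Algorithm~\ref{alg:template} on the family
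\[
\cB=\bigl\{(A\cup N[s])\setminus N[t]\;:\;A\text{ is a union of clusters}\bigr\},
\]
indexed by the subsets of clusters. This is an instance of width $W=n/k$ and volume $2m$, with $\Lambda=\Otil(n/k)$.

If $\kappa\ge(1+38\eps)k$, then whp all runs answer \Lrg. Now suppose that there is a cut $(L,S,R)$ with $|S|\le k$. We have $Y\cap S=\emptyset$ with probability at least $e^{-2\rho k}=(\eps k/(4n))^{1/\eps}$. Condition on this event. Each vertex has at least $2\eps k$ neighbors outside $S$, so
\[
\E|O|\le ne^{-2\rho\eps k}=\eps k/4.
\]
Hence, with conditional probability at least $1/2$, both $|O|\le\eps k$ and $|Y|\le4\rho n$.

In that case $(L\setminus O,\,S\cup O,\,R\setminus O)$ is a cut, because $|L|,|R|>2\eps k$ by \eqref{eq:standing}. It is represented by the union of the clusters of the vertices in $Y\cap L$, and both $Y\cap L$ and $Y\cap R$ are non-empty. For $s\in Y\cap L$ and $t\in Y\cap R$, Lemma~\ref{lem:template}(i) applies. So $O((n/k)^{1/\eps}\log n)$ trials give a correct gap test.

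For the running time, note that $z_i$ evaluated on a member of $\cB$ is an affine function of the indicator vector of the chosen clusters. Thus $P_i$ is a product distribution over the clusters. Both $x_i$ and the final minimum can therefore be computed in $\Otil(n)$ time. By Lemma~\ref{lem:flux}(c) and $n\le2m/k$, the gap test takes expected time
\[
(n/k)^{1/\eps+O(1)}\cdot\Otil(m/k^{\delta_1}).
\]
Since $k\ge n^{1-\eta}/2$ and $m\le n^2$, the total over all tests is $O(m^{1-\eta})$ for a sufficiently small constant $\eta>0$.
\end{proof}

\end{document}
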